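\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathcal E}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\loc}{{\rm loc}}

\title[Integrable Teichm\"uller spaces for all exponents]
{Integrable Teichm\"uller spaces and Besov spaces for all positive exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the integrable Teichm\"uller space $T_p$ by a Besov condition on $\log h'$ for every $0<p<\infty$, and prove that simultaneous uniformization maps $T_p\times T_p$ biholomorphically onto the set of Besov functions $\phi$ for which $\int e^\phi$ is injective. For $p<1$, integrability has to be imposed on the local means of the Beltrami coefficient. Indeed, every element of $T_1$ has a quasiconformal extension that is conformal outside a set of finite hyperbolic area, so the pointwise condition gives $T_1$ for all $p\le1$. The results are proved for a general class of sequence lattices in place of $\ell^p$, which also covers Besov spaces with two different exponents and Lorentz spaces.
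\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A quasisymmetric homeomorphism $h$ of $\R$ belongs to the $p$-integrable Teichm\"uller space if it extends quasiconformally to the upper half-plane $\HH^+$ with a complex dilatation $\mu$ satisfying
\begin{equation}\label{literal}
\int_{\HH^+}|\mu(z)|^p\,\frac{dxdy}{y^2}<\infty .
\end{equation}
For $p=2$, this space was studied by Cui \cite{Cu} and by Takhtajan and Teo \cite{TT}, and Shen \cite{Sh} characterized it by $\log h'\in H^{1/2}$. The characterization was extended to $p\ge2$ by Tang and Shen \cite{TS} and to $p>1$ by Wei and Matsuzaki \cite{WM1,WM2}. Matsuzaki \cite{M1} reached $p=1$. He also proved for $p\ge1$ that $\log\gamma'$ is a biholomorphic coordinate on the space of $p$-Weil--Petersson embeddings $\gamma$, extending \cite{WM3}. More recently, Martin and Yao \cite{MY} replaced quasiconformality by finite distortion and gave a derivative-free description, both for $p>1$. For $p<1$, the classes defined by \eqref{literal} were considered by Alberge and Brakalova \cite{AB}, who showed that their elements are $C^1$-diffeomorphisms.

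In this paper, we treat all exponents $p>0$. Let $\DD$ be the set of dyadic intervals of $\R$. For $I\in\DD$, we put
$$
W_I=\{x+iy \mid x\in I,\ |I|/2<|y|\le|I|\},
$$
$$
\langle\mu\rangle(I)=\frac1{|I|^2}\int_{W_I}|\mu|\,dxdy,\qquad
\mu^\sharp(I)=\mathop{\rm ess\,sup}_{W_I}|\mu|,
$$
where a function on a half-plane is extended by zero. We define $T_p$ by the condition $\sum_I\langle\mu\rangle(I)^p<\infty$. This has the form of Luecking's Schatten class criterion for Toeplitz operators \cite{Lu}. For $p\ge1$, it gives the same space as \eqref{literal}; see Remark \ref{same}. With an integer $m>1/p$ and the $m$-th difference $\Delta^m_t$, let
$$
\widehat B_p(\R)=\Bigl\{\phi\in\BMO(\R)\Bigm| \int_\R\int_\R\frac{|\Delta_t^m\phi(x)|^p}{t^2}\,dxdt<\infty\Bigr\}.
$$
For $p\ge1$ and $m=2$, this is the space used in \cite{M1}. A homeomorphism is called {\it normalized} if it fixes $0$, $1$, and $\infty$.

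\begin{theorem}\label{thmA}
Let $0<p<\infty$. A normalized increasing homeomorphism $h$ of $\R$ belongs to $T_p$ if and only if it is locally absolutely continuous and $\log h'\in{\rm Re}\,\widehat B_p(\R)$.
\end{theorem}

The proof uses very little about $\ell^p$. In Section \ref{s2}, we introduce {\it admissible} lattices $X$ of sequences on $\DD$. Each of them determines a Teichm\"uller space $T_X$ by the condition $\langle\mu\rangle\in X$, and a function space $B_X$ by requiring that the errors of local polynomial approximation belong to $X$.

\begin{theorem}\label{thmB}
Let $X$ be admissible. For a normalized increasing homeomorphism $h$ of $\R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $h\in T_X$;
\item[(b)] $h$ is locally absolutely continuous and $\log h'\in{\rm Re}\,B_X$;
\item[(c)] $h$ has a quasiconformal extension to $\HH^+$ with $\mu^\sharp\in X$;
\item[(d)] $h$ has a quasiconformal extension to $\HH^+$ that is conformal outside a relatively closed set $\Sigma$ with $\langle1_\Sigma\rangle\in X$.
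\end{enumerate}
\end{theorem}

For example, for all $0<p,q<\infty$, the condition $\log h'\in\dot B^{1/p}_{p,q}\cap\BMO$ corresponds to
$$
\sum_{j\in\mathbb Z}\Bigl(\sum_{|I|=2^{-j}}\langle\mu\rangle(I)^p\Bigr)^{q/p}<\infty .
$$
Besov spaces of higher smoothness and the Lorentz spaces $X=\ell^{p,q}$ are also covered. Condition (d) explains why \eqref{literal} must be modified below $p=1$.

\begin{corollary}\label{corC}
An element of the universal Teichm\"uller space belongs to $T_1$ if and only if it has a quasiconformal extension that is conformal outside a closed set of finite hyperbolic area. Consequently, the class defined by \eqref{literal} is equal to $T_1$ for every $0<p\le1$.
\end{corollary}

Next, we consider embeddings of $\R$ into $\C$. Let $T_X^\pm$ be the copies of $T_X$ defined on the half-planes $\HH^\pm$. A point of $T_X^+\times T_X^-$ determines a normalized quasisymmetric embedding $\gamma$, and we set $\Lambda=\log\gamma'$. For $\phi\in B_X$, let $\gamma_\phi(x)=\int_0^xe^{\phi(t)}dt$ and
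$$
\Omega_X=\{\phi\in B_X\mid \gamma_\phi \text{ is injective}\}.
$$

\begin{theorem}\label{thmD}
Let $X$ be admissible; in particular, $X$ may be $\ell^p$ with $0<p<\infty$. The pre-Bers embeddings make $T_X^\pm$ complex quasi-Banach manifolds, the set $\Omega_X$ is open and connected in $B_X$, and
$$
\Lambda:T_X^+\times T_X^-\to\Omega_X
$$
is biholomorphic. The map $h\mapsto\log h'$ is a real-analytic diffeomorphism of $T_X$ onto ${\rm Re}\,B_X$.
\end{theorem}

For $X=\ell^p$ with $p\ge1$, the equivalence of (a) and (b) and the biholomorphy of $\Lambda$ onto its image are Theorems 1.1 and 1.2 of \cite{M1}. There are three obstacles to carrying the argument of that paper further: (i) it applies the Hartogs theorem and the inverse mapping theorem in Banach spaces, whereas $\widehat B_p(\R)$ is not locally convex for $p<1$; (ii) it needs the boundedness of composition operators, which is not to be expected on $\dot B^{1/p}_{p,q}$ for $q\ne p$ (see \cite{KKSS} for higher dimensions); (iii) already for $p=1$, the extension of $h$ is obtained only implicitly.

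We avoid conformal welding and composition operators altogether. Section \ref{s3} contains a single estimate for the trace of a function in terms of its $\bar\partial$-derivative. In Section \ref{s4}, we apply it to a quasiconformal map and then to the logarithm of its smoothed derivative. In Section \ref{s5}, a Beurling--Ahlfors extension with prescribed higher moments gives local holomorphic inverses directly. Theorem \ref{thmD} follows in Section \ref{s6}, and condition (d) is treated in Section \ref{s7}.

Several of these tools have well-known sources. Measuring smoothness by the $\bar\partial$-derivative of an extension is Dyn'kin's method of pseudoanalytic extension \cite{Dy1}, and he estimated conformal maps by local means of $\mu$ in \cite{Dy2}. Extensions of complex-valued curves by convolution, modeled on \cite{BA}, go back to Semmes \cite{Se}, and they are used as holomorphic sections for $p>1$ in \cite{WM1}. The formulation by simultaneous uniformization is taken from \cite{WM3,M1}; see \cite{M2} for its counterpart in the Zygmund class.

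\section{Integrable Teichm\"uller spaces}\label{s2}

For $I,J\in\DD$, let
$$
D(I,J)=|I|+|J|+{\rm dist}(I,J),\qquad R(I,J)=\frac{D(I,J)^2}{|I||J|}.
$$
Up to a bounded error, $\log R(I,J)$ is the hyperbolic distance between points of $W_I\cap\HH^+$ and $W_J\cap\HH^+$. We write $I^{(k)}$ for the dyadic interval of length $2^k|I|$ containing $I$, $3I$ for the concentric triple of $I$, and $f_I$ for the mean of $f$ over $I$.

\begin{definition}
A quasi-Banach lattice $X$ of complex sequences on $\DD$ is {\it admissible} if it satisfies the following, possibly after passing to an equivalent quasi-norm.
\begin{enumerate}
\item[(X1)] For some $r\in(0,1]$, we have $\Vert(|a|^r+|b|^r)^{1/r}\Vert_X^r\le\Vert a\Vert_X^r+\Vert b\Vert_X^r$. Moreover, $\Vert a\Vert_X\le\liminf\Vert a_n\Vert_X$ if $a_n\to a$ pointwise, where $\Vert a\Vert_X=\infty$ for $a\notin X$.
\item[(X2)] $X$ contains the finitely supported sequences and is continuously included in $c_0(\DD)$.
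\item[(X3)] For some integer $m\ge1$ and some $0<\delta\le1/4$, the operator
$$
\KK a(I)=\sum_{J\in\DD}\Bigl(\frac{|I|}{D(I,J)}\Bigr)^{m-\delta}\Bigl(\frac{|J|}{D(I,J)}\Bigr)^{1-\delta}a(J)
$$
is bounded on $X$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{examples}
For $0<p,q<\infty$ and $s\ge1/p$, the lattice $X^s_{p,q}$ defined by
$$
\Vert a\Vert^q=\sum_{j\in\mathbb Z}\max\{1,2^{j(s-1/p)q}\}\Bigl(\sum_{|I|=2^{-j}}|a(I)|^p\Bigr)^{q/p}
$$
is admissible with any $m>s$. In particular, $\ell^p=X^{1/p}_{p,p}$ is admissible. So is the Lorentz space $\ell^{p,q}$ for $0<p<\infty$ and $0<q\le\infty$.
\end{proposition}

\begin{proof}
Conditions (X1) and (X2) are standard. Take $\delta$ small, and consider the block of $\KK$ with $|I|=2^{-j}$ and $|J|=2^{-j'}$. Let $k=|j-j'|$. We estimate its norm on $\ell^p$ by the Schur test if $p\ge1$, and by the $\ell^p$-norms of its columns if $p<1$. The result is $O(2^{-k(m-\delta-1/p)})$ for $j\ge j'$ and $O(2^{-k(\min\{1,1/p\}-\delta)})$ for $j<j'$. The weights cost at most $2^{k(s-1/p)}$ in the first case and nothing in the second. Hence the norms decay geometrically in $k$, which gives (X3). For $\ell^{p,q}$, we use real interpolation.
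\end{proof}

From now on, $X$, $m$, and $\delta$ are fixed. We also need the operator
$$
\KK_1a(I)=\sum_{k\ge0}2^{-k(1-\delta)}\,\KK a(I^{(k)}).
$$
For $0\le a\in X$, it satisfies
\begin{equation}\label{K1}
\KK_1a\in c_0(\DD),\qquad
\sup_{I}\frac1{|I|}\sum_{J\subset I}|J|\,\KK_1a(J)\lesssim\Vert a\Vert_X .
\end{equation}
Indeed, $a'=\KK a$ lies in $c_0(\DD)$ and the map $I\mapsto I^{(k)}$ is finite-to-one, which gives the first claim. For the second, we have $\sum_{J\subset I}|J|a'(J)\lesssim|I|\KK a'(I)$, and
$$
\sum_{J\subset I}|J|a'(J^{(k)})\le\sum_{J\subset I}|J|a'(J)+k|I|\Vert a'\Vert_\infty\lesssim(1+k)|I|\Vert a\Vert_X.
$$
The term $J=I$ in \eqref{K1} shows that $\Vert\KK_1a\Vert_\infty\lesssim\Vert a\Vert_X$.

\begin{definition}
Let $M_X$ be the set of $\mu\in L^\infty(\C)$ with $\Vert\mu\Vert_\infty<1$ and $\langle\mu\rangle\in X$, topologized by $\Vert\mu\Vert_\infty+\Vert\langle\mu\rangle\Vert_X$. We define $M_X^\sharp\subset M_X$ in the same way with $\mu^\sharp$ in place of $\langle\mu\rangle$. We write $\mu=(\mu^+,\mu^-)$ for the restrictions to $\HH^\pm$. The Teichm\"uller equivalence classes $[\mu^\pm]$ for $\mu\in M_X$ form the spaces $T_X^\pm$. We identify $T_X=T_X^+$ with the corresponding set of normalized quasisymmetric homeomorphisms, and put $T_p=T_{\ell^p}$.
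\end{definition}

Let $G(\mu)$ be the normalized quasiconformal homeomorphism of $\C$ with complex dilatation $\mu$. It is classical that $G(\mu)|_\R=G(\nu)|_\R$ if and only if $[\mu^+]=[\nu^+]$ and $[\mu^-]=[\nu^-]$. We also use the compactness of normalized $K$-quasiconformal maps, the continuity of $G(\mu)$ under a.e.\ convergence with $\Vert\mu\Vert_\infty\le k<1$, its holomorphic dependence on $\mu$, and the Stoilow factorization; see \cite{AIM}.

A map between open subsets of quasi-Banach spaces is called {\it holomorphic} if, near every point, it is the uniformly convergent sum of a series of continuous homogeneous polynomials. For Banach spaces, this is the usual notion. All our target spaces are of the form
\begin{equation}\label{Y}
Y=\{v\in Z\mid (q_I(v))_I\in X\},\qquad \Vert v\Vert_Y=\Vert v\Vert_Z+\Vert(q_I(v))_I\Vert_X,
\end{equation}
where $Z$ is a Banach space and the $q_I$ are continuous semi-norms on $Z$. By (X1), $Y$ is complete.

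\begin{lemma}\label{holo}
Let $f$ map an open subset of a quasi-Banach space into $Y$. If $f$ is locally bounded in $Y$ and is holomorphic into $Z$ on every complex line, then $f$ is holomorphic.
\end{lemma}

\begin{proof}
Suppose that $\Vert f(a+v)\Vert_Y\le M$ for $\Vert v\Vert<2\rho$. Being G\^ateaux holomorphic into $Z$, $f$ has an expansion $f(a+v)=\sum P_n(v)$ in homogeneous polynomials. Let $\Vert v\Vert\le\rho$. The function $t\mapsto q_I(f(a+tv))^r$ is subharmonic. Thus the Cauchy estimate on $|t|=1/2$ and the Poisson inequality give
$$
q_I(P_n(v))^r\le3\cdot2^{nr}\int_0^{2\pi}q_I(f(a+e^{i\theta}v))^r\,\frac{d\theta}{2\pi}.
$$
Applying (X1) to Riemann sums, we obtain $\Vert P_n(v)\Vert_Y\lesssim2^nM$. Hence each $P_n$ is continuous, and the series converges uniformly in $Y$ for $\Vert v\Vert\le\rho/4$.
\end{proof}

To verify the last hypothesis, we use the fact that a bounded map of a disk into $Z$ is holomorphic if it is holomorphic when tested against a norming family of functionals.

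\section{Besov spaces}\label{s3}

For $f\in L^1_\loc(\R)$ and $n\ge1$, let
$$
\omega_nf(I)=\inf_{\deg P<n}\frac1{|I|}\int_{3I}|f-P|\,dx ,
$$
where $P$ runs over complex polynomials.

\begin{definition}
$B_X$ is the space of $\phi\in\BMO(\R)$, modulo constants, such that $\omega_m\phi\in X$. Its quasi-norm is $\Vert\phi\Vert_\BMO+\Vert\omega_m\phi\Vert_X$. When a representative is needed, we choose the one with $\phi_{[0,1)}=0$.
\end{definition}

The relation with Besov spaces is the standard equivalence
\begin{equation}\label{besov}
\int_\R|t|^{-sq}\Vert\Delta_t^m\phi\Vert_{L^p}^q\frac{dt}{|t|}
\asymp\sum_{j\in\mathbb Z}2^{j(s-1/p)q}\Bigl(\sum_{|I|=2^{-j}}\omega_m\phi(I)^p\Bigr)^{q/p}
\end{equation}
for $0<p,q<\infty$ and $1/p\le s<m$; compare \cite[Section 3.5]{Tr}. We recall the reason. Let $\omega^{(u)}$ be defined as $\omega_m\phi$ but with $L^u$-means. With $\omega^{(p)}$ on the right, \eqref{besov} follows from Whitney's theorem on local polynomial approximation \cite[Chapter 12]{DL}. For $u=\min\{1,p\}$ and $v=\max\{1,p\}$, telescoping the approximating polynomials gives
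$$
\omega^{(v)}(I)\lesssim\sum_{k\ge0}\Bigl(2^{-k}\sum_{J\subset3I,\ |J|=2^{-k}|I|}\omega^{(u)}(J)^v\Bigr)^{1/v},
$$
so the exponents $1$ and $p$ of the means yield comparable sums. Consequently,
$$
B_{\ell^p}=\widehat B_p(\R),\qquad B_{X^s_{p,q}}=\BMO\cap\dot B^{1/p}_{p,q}\cap\dot B^s_{p,q}.
$$

We fix a complex-valued $\varrho\in C_c^\infty(-1,1)$ with $\int t^l\varrho(t)dt=i^l$ for $0\le l\le m$, and define
$$
\EE f(x+iy)=\int f(x+yt)\varrho(t)\,dt\qquad(y\ne0).
$$
As $y\to0$, $\EE f(\cdot+iy)$ converges to $f$ in $L^1_\loc$ and almost everywhere. By the moment conditions, $\EE P(z)=P(z)$ for polynomials of degree at most $m$. Subtracting a polynomial from $f$, we therefore have on $W_I$
\begin{equation}\label{ext}
|I||\bar\partial\EE f|\lesssim\omega_mf(I),\qquad
|I||\nabla\EE f|+|\EE f-f_I|\lesssim\omega_1f(I).
\end{equation}
The next lemma goes in the opposite direction.

\begin{lemma}\label{trace}
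Let $j\in\{0,1\}$ and $0\le b\in X$. Let $w$ be a positive function on $\DD$ with $w(J)\le A\,R(I,J)^{\delta/2}w(I)$ for all $I,J$. Suppose that $F$ is continuous and of class $W^{1,1}_\loc$ on $\C\setminus\R$, that $F(\cdot+iy)\to f$ in $L^1_\loc(\R)$ as $y\to\pm0$, and that
$$
\int_{|z|<\ell}|F|=o(\ell^{3+j})\quad(\ell\to\infty),\qquad
\int_{W_J}|\bar\partial F|\le|J|^{1+j}w(J)b(J).
$$
Then the distributional derivative $f^{(j)}$ is locally integrable, and
$$
\omega_m(f^{(j)})\lesssim A\,w\,\KK b,\qquad \omega_1(f^{(j)})\lesssim A\,w\,\KK_1b .
$$
\end{lemma}

\begin{proof}
Fix $n\in\{1,m\}$ and $I\in\DD$ with center $c$. If $|\zeta-c|\le3|I|$, let $k_\zeta(t)=(t-\zeta)^{-1-j}$. Otherwise, let $k_\zeta(t)$ be this function minus its Taylor polynomial of degree $n-1$ at $c$. For $\zeta\in W_J$, direct integration in the first case and Taylor's formula in the second give
$$
\frac1{|I|}\int_{3I}|k_\zeta(t)|dt\lesssim\frac{|I|^n}{D(I,J)^{n+1}|J|^j}\log R(I,J).
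$$
Hence $g(t)=\int_\C k_\zeta(t)\bar\partial F(\zeta)\,dA(\zeta)$ satisfies
\begin{equation}\label{gest}
\frac1{|I|}\int_{3I}|g|\lesssim A\,w(I)\sum_J\Bigl(\frac{|I|}{D(I,J)}\Bigr)^{n-\delta}\Bigl(\frac{|J|}{D(I,J)}\Bigr)^{1-\delta}b(J).
\end{equation}
For $n=m$, the sum is $\KK b(I)$. For $n=1$, consider the terms with $2^k|I|\le D(I,J)<2^{k+1}|I|$. They have $D(I^{(k)},J)\le3|I^{(k)}|$, so they contribute $O(2^{-k(1-\delta)}\KK b(I^{(k)}))$. Thus the sum is $O(\KK_1b(I))$. In particular, the integral defining $g$ converges absolutely in $L^1(3I)$, and $\bar\partial F$ is integrable on bounded sets.

Let $\psi$ be a smooth function, compactly supported in the interior of $3I$, that annihilates the polynomials of degree less than $n$. Then
$$
u(\zeta)=\int\frac{\psi^{(j)}(t)}{t-\zeta}dt=\int\psi(t)k_\zeta(t)dt
$$
is holomorphic off $\R$ and continuous up to $\R$ from both sides, with jump $2\pi i\psi^{(j)}$. It is $O(|\zeta|^{-2-j})$ at infinity. We apply Green's formula on $\{|y|>\varepsilon\}$ to the product of $Fu$ and a cut-off function at scale $\ell$, and let $\varepsilon\to0$ and then $\ell\to\infty$. The cut-off error tends to zero by the growth assumption, and we obtain
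$$
\pi\int f\psi^{(j)}dx=\int_\C u\,\bar\partial F\,dA=\int g\psi\,dx .
$$
Therefore $(-1)^jf^{(j)}-g/\pi$ is a polynomial of degree less than $n$ in the interior of $3I$. The assertion follows from \eqref{gest}.
\end{proof}

We apply this first to the exponential of a Besov function.

\begin{proposition}\label{exp}
If $\phi_0\in B_X$, then $\omega_1\phi_0\in c_0(\DD)$. Moreover, there are a neighborhood $U$ of $\phi_0$ and a constant $C$ such that every $\phi\in U$ satisfies
\begin{gather}
|\phi_I-\phi_J|\le C+\tfrac\delta2\log R(I,J),\label{slowphi}\\
\frac1{|I|}\int_{3I}|e^{\phi-\phi_I}-1|\,dx\le C\,\omega_1\phi(I)^{1/2},\label{near1}\\
\omega_m(e^\phi)(I)\le C\,|e^{\phi_I}|\,\KK(\omega_m\phi)(I).\label{expm}
\end{gather}
The map $\phi\mapsto e^\phi$ into $L^1_\loc$ is continuous, and is holomorphic on complex lines.
\end{proposition}

\begin{proof}
Every BMO function satisfies $|\phi_I-\phi_J|\lesssim\Vert\phi\Vert_\BMO\log R(I,J)$. By this and \eqref{ext}, Lemma \ref{trace} applies to $F=\EE\phi_0$ with $j=0$, $w=1$, and $b=C\omega_m\phi_0$. Then \eqref{K1} gives $\omega_1\phi_0\in c_0(\DD)$.

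Uchiyama's lemma \cite{U} states that a BMO function lies in the BMO-closure of $C_c^\infty(\R)$ if its mean oscillation tends to zero uniformly on small intervals, uniformly on large intervals, and on the translates to infinity of each interval. Thus $\phi_0$ lies in this closure. Given $\varepsilon>0$, every $\phi$ near $\phi_0$ is then the sum of one fixed bounded function and a function of BMO norm less than $\varepsilon$. This proves \eqref{slowphi}. By the John--Nirenberg inequality, it also gives $\int_{3I}e^{4|\phi-\phi_I|}\le C|I|$ on a neighborhood $U$, and $e^{N|\phi|}\in L^1_\loc$ for every $N$ and every $\phi\in B_X$. Now \eqref{near1} follows from $|e^u-1|\le|u|^{1/2}e^{2|u|}$ and the Cauchy--Schwarz inequality. The last assertion of the proposition also follows from the John--Nirenberg inequality.

Let $F=e^{\EE\phi}$. The function $|\EE\phi(x+iy)|$ is bounded by a constant times the mean of $|\phi|$ over $[x-|y|,x+|y|]$. Hence, by Jensen's inequality, $F(\cdot+iy)$ is bounded in $L^2_\loc$ for $|y|\le1$, and it converges to $e^\phi$ in $L^1_\loc$. By \eqref{ext}, on $W_J$ we have $|F|\lesssim|e^{\phi_J}|$ and $|J||\bar\partial F|\lesssim|e^{\phi_J}|\omega_m\phi(J)$. By \eqref{slowphi}, $\int_{|z|<\ell}|F|=O(\ell^{17/8})$. Lemma \ref{trace} with $j=0$ and $w(J)=|e^{\phi_J}|$ yields \eqref{expm}.
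\end{proof}

\begin{remark}\label{branch}
An element $\phi\in B_X$ is determined by $e^\phi$, even if the latter is known only up to a constant factor. Indeed, suppose that $u\in B_X$ takes its values in $2\pi i\mathbb Z$. Its mean over $[x,x+t]$ is continuous in $x$, and is uniformly close to $2\pi i\mathbb Z$ for small $t$ because $\omega_1u\in c_0(\DD)$. Thus the mean stays close to a single lattice point, and $u$ is constant. Hence the notation $\log\gamma'\in B_X$ is unambiguous.
\end{remark}

\section{Holomorphy to the Besov space}\label{s4}

For $\mu\in M_X$, let $G=G(\mu)$ and $\gamma=G|_\R$. For $z=x+iy\notin\R$, we define
$$
\Phi_0(z)=\log\frac{\gamma(x+|y|)-\gamma(x)}{|y|},\qquad
G^{[z]}(\tau)=\frac{G(x+|y|\tau)-G(x)}{\gamma(x+|y|)-\gamma(x)}.
$$
The branch is the continuous one with $\Phi_0(\pm i)=0$, so that $\Phi_0(\bar z)=\Phi_0(z)$.

\begin{lemma}\label{rescale}
Let $\mu_0\in M_X$ and $\varepsilon>0$. There are a neighborhood $U$ of $\mu_0$, a compact set $S\subset\C\setminus\R$, and a constant $C$ such that for all $\mu\in U$,
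\begin{gather}
|G^{[z]}(\tau)-\tau|\le\varepsilon\qquad(|\tau|\le4,\ z\notin S),\label{close}\\
|\Phi_0(z)-\Phi_0(\zeta)|\le C+\tfrac\delta2\log R(I,J)\qquad(z\in W_I,\ \zeta\in W_J).\label{slow}
\end{gather}
Moreover, $|z|^{7/8}\lesssim|G(z)|\lesssim|z|^{9/8}$ for $|z|\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\mu_n\to\mu_0$ and that $z_n$ leaves every compact subset of $\C\setminus\R$. The corresponding normalized maps $G_n^{[z_n]}$ have complex dilatations $\mu_n(x_n+|y_n|\tau)$. These tend to zero in $L^1_\loc(\C\setminus\R)$ because $\langle\mu_0\rangle\in c_0(\DD)$. Hence the maps tend to the identity, which proves \eqref{close}.

We may assume that $\varepsilon$ is small. If $z'=x+|y|(u+iv)$ with $v>0$, then
$$
e^{\Phi_0(z')-\Phi_0(z)}=\frac{G^{[z]}(u+v)-G^{[z]}(u)}{v}.
$$
Thus, for $z\in\HH^+\setminus S$, $\Phi_0$ varies by $O(\varepsilon)$ on the hyperbolic disk of radius $1$ about $z$. By compactness, $\Phi_0$ is bounded on compact sets, uniformly for $\mu\in U$. We follow a geodesic in unit steps, only boundedly many of which start in $S$, and obtain \eqref{slow}. The last claim follows from \eqref{slow}, $\delta\le1/4$, and $|G(z)|\asymp|\gamma(|z|)|=|z||e^{\Phi_0(i|z|)}|$.
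\end{proof}

The next estimate is the reason why $L^1$-means of $\mu$ suffice.

\begin{lemma}\label{L1}
If $G$ is a quasiconformal homeomorphism of $\C$ with $\Vert\mu\Vert_\infty\le k<1$, then for every disk $B$,
$$
\int_B|\bar\partial G|\le C(k)\,\frac{{\rm diam}\,G(B)}{{\rm diam}\,B}\int_{2B}|\mu| .
$$
\end{lemma}

\begin{proof}
We may assume that $B$ is the unit disk. Let $g(z)=z+O(1/z)$ be the principal solution for $\mu_1=\mu1_{2B}$. Then $\bar\partial g=\mu_1+\mu_1\mathcal S\bar\partial g$, where the Beurling transform $\mathcal S$ is an isometry of $L^2$. Hence $\Vert\bar\partial g\Vert_2\le\Vert\mu_1\Vert_2/(1-k)$, and
$$
\Vert\bar\partial g\Vert_1\le\Vert\mu_1\Vert_1+\frac{\Vert\mu_1\Vert_2^2}{1-k}\le\frac{\Vert\mu_1\Vert_1}{1-k}.
$$
We have $G=f\circ g$ with $f$ holomorphic on $g(2B)$. By compactness, the distance from $g(B)$ to $\partial g(2B)$ is at least $c(k)>0$. The Cauchy estimate gives $|f'|\lesssim{\rm diam}\,G(2B)\lesssim{\rm diam}\,G(B)$ on $g(B)$. Since $\bar\partial G=(f'\circ g)\bar\partial g$, the lemma follows.
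\end{proof}

\begin{theorem}\label{forward}
For $\mu\in M_X$, the embedding $\gamma=G(\mu)|_\R$ is locally absolutely continuous, and $\Phi_0(\cdot+iy)$ converges in $L^1_\loc$ as $y\to0$ to a function $L(\mu)=\log\gamma'\in B_X$. The map $L:M_X\to B_X$ is holomorphic. Moreover, if a curve $t\mapsto\mu_t$ is continuous into $M_X$ and holomorphic into $L^\infty$, then $L(\mu_t)$ is holomorphic into $\BMO(\R)$.
\end{theorem}

\begin{proof}
Fix $\mu_0$, and take $U$ and $S$ from Lemma \ref{rescale} for a small $\varepsilon$. We may assume that $\Vert\mu\Vert_\infty\le k<1$ and that $\Vert\langle\mu\rangle\Vert_X$ is bounded on $U$. All constants below are uniform for $\mu\in U$.

Let $w(I)=|\gamma(a+|I|)-\gamma(a)|/|I|$, where $a$ is the left endpoint of $I$. By \eqref{slow}, $w$ satisfies the hypothesis of Lemma \ref{trace}, and $|e^{\Phi_0}|\asymp w(I)$ on $W_I$. We cover $W_J$ by boundedly many disks $B$ of radius $|J|/8$ centered in $W_J$. By quasisymmetry, ${\rm diam}\,G(B)\lesssim|J|w(J)$. Also, $2B$ meets only boxes $W_{J'}$ with $R(J,J')$ bounded. Hence Lemma \ref{L1} gives
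$$
\int_{W_J}|\bar\partial G|\le|J|^2w(J)b(J),\qquad b=C\KK\langle\mu\rangle\in X .
$$
We apply Lemma \ref{trace} to $F=G$ with $j=1$. It shows that $\gamma$ is locally absolutely continuous and that
\begin{equation}\label{gammaprime}
\omega_m\gamma'\lesssim w\,\KK b,\qquad\omega_1\gamma'\lesssim w\,\KK_1b .
\end{equation}

Next, we pass to the logarithm. Let $V=\EE\gamma'$. With $s={\rm sgn}\,y$, integration by parts gives
$$
V(z)e^{-\Phi_0(z)}=-\int s\,G^{[z]}(st)\varrho'(t)\,dt .
$$
By \eqref{close}, this is within $1/2$ of $-\int t\varrho'(t)dt=1$ for $z\notin S$. For each fixed $\mu$, it tends to $1$ uniformly as $y\to0$, by Lemma \ref{rescale} applied at $\mu$. Take a smooth function $0\le\chi\le1$ that vanishes near $S$ and equals $1$ outside a compact subset of $\C\setminus\R$. Using the principal logarithm, we set
$$
\Phi=\chi\cdot\bigl(\Phi_0+{\rm Log}(Ve^{-\Phi_0})\bigr).
$$
The second factor is a continuous logarithm of $V$ off $S$, so $\Phi$ is smooth on $\C\setminus\R$. By \eqref{ext} and \eqref{gammaprime}, there is a fixed finite set $\mathcal F\subset\DD$ such that on $W_I$,
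\begin{equation}\label{Phiest}
|I||\bar\partial\Phi|\lesssim\KK b(I)+1_{\mathcal F}(I),\qquad
|I||\nabla\Phi|\lesssim\KK_1b(I)+1_{\mathcal F}(I).
\end{equation}
The second estimate and \eqref{K1} give $\int_{I\times[-|I|,|I|]}|\nabla\Phi|\lesssim|I|$. Thus $\Phi(\cdot+iy)$ converges in $L^1_\loc$ and almost everywhere as $y\to\pm0$. Since $\Phi-\Phi_0\to0$ uniformly and $\Phi_0$ is symmetric, the two limits coincide with $\phi=\lim\Phi_0(\cdot+iy)$. Clearly $e^\phi=\gamma'$ almost everywhere.

By \eqref{slow}, $\int_{|z|<\ell}|\Phi|=O(\ell^2\log\ell)$. By the first estimate in \eqref{Phiest}, Lemma \ref{trace} applies to $F=\Phi$ with $j=0$ and $w=1$. It shows that $\Vert\omega_m\phi\Vert_X$ and $\Vert\omega_1\phi\Vert_\infty$ are bounded. Hence $L(\mu)=\phi$ belongs to $B_X$, and $L$ is bounded on $U$.

Finally, let $\mu_t\in U$ be holomorphic into $L^\infty$. Then $\Phi_0(z)$ is holomorphic in $t$. Let $\psi$ be bounded with compact support. The integrals $\int\Phi_0(x+iy)\psi(x)dx$ are holomorphic in $t$, and the above estimates bound them uniformly for $0<y<1$. Thus their limit as $y\to0$ is holomorphic. Such functions $\psi$ with mean zero form a norming family for $\BMO(\R)$, so $L(\mu_t)$ is holomorphic into $\BMO(\R)$. Lemma \ref{holo} completes the proof.
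\end{proof}

We record a Liouville-type consequence of the growth of $G(\mu)$.

\begin{lemma}\label{liouville}
Let $\nu\in M_X$, and let $F\in W^{1,2}_\loc(\C)$ be a non-constant continuous solution of $\bar\partial F=\nu\,\partial F$ with $F(z)=O(|z|^{9/8})$ at infinity. Then $F=aG(\nu)+b$ with $a\ne0$.
\end{lemma}

\begin{proof}
We have $F=g\circ G(\nu)$ with $g$ entire, and Lemma \ref{rescale} gives $g(\zeta)=O(|\zeta|^{9/7})$.
\end{proof}

\section{Quasiconformal extension and the characterization of $T_X$}\label{s5}

By Theorem \ref{forward}, $L(M_X)\subset\Omega_X$. We now construct local inverses of $L$ with values in the smaller space $M_X^\sharp$.

\begin{theorem}\label{section}
Every $\phi_0\in\Omega_X$ has a neighborhood $U$ in $B_X$ with a holomorphic map $\sigma:U\to M_X^\sharp$ such that $L\circ\sigma={\rm id}$. In particular, $\Omega_X$ is open and $L(M_X)=\Omega_X$.
\end{theorem}

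\begin{proof}
Take $U$ as in Proposition \ref{exp}. For $\phi\in U$, we set $H_\phi=\EE\gamma_\phi$ on $\C\setminus\R$ and $H_\phi=\gamma_\phi$ on $\R$. This is continuous on $\C$, and
\begin{align*}
\partial H_\phi(x+iy)&=\frac12\int e^{\phi(x+yt)}(1-it)\varrho(t)dt,\\
\bar\partial H_\phi(x+iy)&=\frac12\int e^{\phi(x+yt)}(1+it)\varrho(t)dt .
\end{align*}
The first kernel has integral $1$, and the second annihilates the polynomials of degree less than $m$. By \eqref{near1} and \eqref{expm}, we have on $W_I$
\begin{equation}\label{Hest}
\begin{gathered}
|e^{-\phi_I}\partial H_\phi-1|+|e^{-\phi_I}\bar\partial H_\phi|\lesssim\omega_1\phi(I)^{1/2},\\
|e^{-\phi_I}\bar\partial H_\phi|\lesssim\KK(\omega_m\phi)(I).
\end{gathered}
\end{equation}
Similarly, for $x_0\in I$ and $|z-x_0|\le|I|/2$, \eqref{near1} gives
\begin{equation}\label{affine}
|H_\phi(z)-H_\phi(x_0)-e^{\phi_I}(z-x_0)|\lesssim|I||e^{\phi_I}|\,\omega_1\phi(I)^{1/2}.
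\end{equation}
By \eqref{slowphi}, it follows that $|\nabla H_\phi|\lesssim|y|^{-1/8}$ on bounded sets, so $H_\phi\in W^{1,2}_\loc(\C)$. It also follows that $H_\phi(z)=O(|z|^{9/8})$ at infinity.

We have $\omega_1\phi_0\in c_0(\DD)$ and $\omega_1\phi\le\omega_1\phi_0+C\Vert\phi-\phi_0\Vert_\BMO$. After shrinking $U$, we can therefore choose a compact set $S\subset\C\setminus\R$ outside which, for all $\phi\in U$, the left side of the first estimate in \eqref{Hest} is at most $1/4$. In particular, $H_\phi$ is quasiregular on $\C\setminus S$, and it is an orientation-preserving local diffeomorphism on $\C\setminus(S\cup\R)$.

We show that $H=H_{\phi_0}$ is injective near $\R\cup\{\infty\}$. Let $x_0\in\R$, and apply \eqref{affine} with small $I\ni x_0$. The image of the circle $|z-x_0|=|I|/2$ winds once around $H(x_0)$. Thus the quasiregular map $H$ has local degree one at $x_0$, and it is injective near $x_0$. Next, apply \eqref{affine} and \eqref{slowphi} with $x_0=0$ and $I=[0,2^n)$ for large $n$. We find that $|H(z)|\gtrsim|z|^{7/8}$ for large $z$, and that the images of large circles wind once around $0$. Hence $H$ extends to $\infty$ with $H(\infty)=\infty$ and local degree one. By assumption, $H$ is injective on the compact set $\R\cup\{\infty\}$. Being locally injective there, it is injective on a neighborhood of this set in the Riemann sphere.

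Choose closed disks $\Delta^\pm\subset\HH^\pm$ whose interiors contain $S$ and the complement of this neighborhood. Then $H$ embeds the closed annulus between them into the sphere. The complement of the image consists of two bounded Jordan domains with smooth boundaries. We extend $H|_{\partial\Delta^\pm}$ to orientation-preserving diffeomorphisms of $\Delta^\pm$ onto the closures of these domains. This gives a homeomorphism $G_0$ of $\C$ that agrees with $H$ outside $S_1=\Delta^+\cup\Delta^-$, is Lipschitz on $S_1$, and satisfies $|\partial G_0|-|\bar\partial G_0|\ge c>0$ in the interior of $S_1$. We define
$$
G_\phi=H_\phi+(G_0-H_{\phi_0}),\qquad\sigma(\phi)=\bar\partial G_\phi/\partial G_\phi .
$$

Outside $S_1$, we have $G_\phi=H_\phi$. On $S_1$, $H_\phi\to H_{\phi_0}$ in $C^1$ as $\phi\to\phi_0$, by the last assertion of Proposition \ref{exp}. After shrinking $U$ again, we obtain $\Vert\sigma(\phi)\Vert_\infty\le k<1$ on $U$. By \eqref{Hest},
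$$
\sigma(\phi)^\sharp\le C\KK(\omega_m\phi)+1_{\mathcal F}
$$
for a fixed finite set $\mathcal F\subset\DD$. Thus $\sigma$ is a locally bounded map into $M_X^\sharp$. For $z$ outside a fixed null set, $\sigma(\phi)(z)$ is holomorphic in $\phi$ on complex lines. Testing against $L^1(\C)$ and applying Lemma \ref{holo}, we see that $\sigma$ is holomorphic.

By Lemma \ref{liouville}, $G_\phi$ is a non-constant affine function of $G(\sigma(\phi))$. Since $G_\phi|_\R=\gamma_\phi$, this shows that $\gamma_\phi$ is injective and that $G(\sigma(\phi))|_\R=\gamma_\phi/\gamma_\phi(1)$. By Remark \ref{branch}, $L(\sigma(\phi))=\phi$.
\end{proof}

We can now prove the equivalence of (a), (b), and (c) in Theorem \ref{thmB}. If $h=[\mu^+]\in T_X$, we extend $\mu^+$ by reflection to $\mu\in M_X$. Then $h=G(\mu)|_\R$, and Theorem \ref{forward} gives (b). If (b) holds and $\phi=\log h'$, then $\gamma_\phi$ is a positive multiple of $h$, so $\phi\in\Omega_X$. The map $G(\sigma(\phi))$ extends $h$ and hence preserves $\HH^+$, which gives (c). Finally, (c) implies (a) because $\langle\mu\rangle\le\mu^\sharp$. Taking $X=\ell^p$ and using \eqref{besov}, we obtain Theorem \ref{thmA}.

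\begin{remark}\label{same}
For $p\ge1$, Jensen's inequality gives
$$
\sum_I\langle\mu\rangle(I)^p\lesssim\int_\C|\mu|^p\frac{dxdy}{y^2}\lesssim\sum_I\mu^\sharp(I)^p .
$$
By the equivalence of (a) and (c), our $T_p$ is therefore the usual integrable Teichm\"uller space. For $p=1$, the map $G_\phi$ supplies the direct extension that was missing in obstacle (iii).
\end{remark}

\section{Biholomorphic correspondence}\label{s6}

Let $\mathcal B_X(\HH^\pm)$ be the closed subspace of $B_X$ consisting of the functions whose Poisson integrals on $\HH^\pm$ are holomorphic. We define
$$
\Lambda([\mu^+],[\mu^-])=L(\mu^+,\mu^-).
$$
The normalized embedding $\gamma$ is determined by $\log\gamma'$. Hence $\Lambda$ is a well-defined bijection of $T_X^+\times T_X^-$ onto $\Omega_X$ by Theorem \ref{section}. The {\it pre-Bers embeddings} are the injections
$$
\beta^+([\mu^+])=L(\mu^+,0),\qquad\beta^-([\mu^-])=L(0,\mu^-).
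$$

\begin{proposition}\label{prebers}
We have $\beta^\pm(T_X^\pm)=\Omega_X\cap\mathcal B_X(\HH^\mp)$. If $\phi$ belongs to this set and $L(\nu)=\phi$, then $\beta^\pm([\nu^\pm])=\phi$.
\end{proposition}

\begin{proof}
We treat the upper sign. Let $G=G(\mu^+,0)$ and $\phi=L(\mu^+,0)$. For $z\in\HH^-$, we have $G'(z)e^{-\Phi_0(z)}=(G^{[z]})'(-i)$. By Lemma \ref{rescale}, this tends to $1$ as $z$ leaves the compact subsets of $\HH^-$. Thus a branch $\Psi$ of $\log G'$ on $\HH^-$ satisfies $\Psi-\Phi_0\to0$, and $\Psi(\cdot+iy)\to\phi$ in $L^1_\loc$. The difference between $\Psi$ and the Poisson integral of $\phi$ extends by odd reflection to a harmonic function on $\C$. Its $L^1$-norm on $\{|z|<\ell\}$ is $O(\ell^2\log\ell)$, so it vanishes. Hence $\phi\in\mathcal B_X(\HH^-)$.

Conversely, let $\phi=L(\nu)\in\mathcal B_X(\HH^-)$, and let $\Psi$ be its Poisson integral on $\HH^-$. Then $\Psi-\phi_I$ is uniformly bounded on $W_I\cap\HH^-$, and so is $\Psi-\EE\phi$. As in the proof of Proposition \ref{exp}, $e^{\Psi(\cdot+iy)}\to e^\phi$ in $L^1_\loc$. By \eqref{slowphi}, $|e^{\Psi(z)}|\lesssim((1+|z|)^2/|y|)^{1/8}$. Hence a primitive $f$ of $e^\Psi$ extends continuously to $\R$ with $f|_\R=\gamma_\phi$, has a locally square integrable derivative up to $\R$, and is $O(|z|^{9/8})$. Define $F=f$ on $\HH^-$ and $F=\gamma_\phi(1)G(\nu)$ on $\HH^+\cup\R$. By Lemma \ref{liouville}, $F$ is an affine function of $G(\nu^+,0)$. Therefore $L(\nu^+,0)=\phi$.
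\end{proof}

Thus $\beta^\pm$ identify $T_X^\pm$ with open subsets of $\mathcal B_X(\HH^\mp)$, and this defines their complex structures. The Teichm\"uller projections $\mu^\pm\mapsto[\mu^\pm]$ are holomorphic, and they have the local holomorphic sections $\phi\mapsto\sigma(\phi)^\pm$. In particular, $T_X^\pm$ carry the quotient topology. For $X=\ell^p$ with $p\ge1$, we recover the usual complex structure, for which the pre-Bers embedding is biholomorphic by \cite{MW}.

\begin{proof}[Proof of Theorem \ref{thmD}]
The set $\Omega_X$ is open by Theorem \ref{section}. It is connected as the continuous image of the convex set $M_X$. By Proposition \ref{prebers}, in the coordinates $\beta^\pm$ the maps $\Lambda$ and $\Lambda^{-1}$ are given locally by
\begin{align*}
(\phi_1,\phi_2)&\mapsto L\bigl(\sigma_1(\phi_1)^+,\sigma_2(\phi_2)^-\bigr),\\
\phi&\mapsto\bigl(L(\sigma(\phi)^+,0),\,L(0,\sigma(\phi)^-)\bigr),
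\end{align*}
where $\sigma_1$, $\sigma_2$, and $\sigma$ are sections from Theorem \ref{section}. Both maps are locally bounded. By the last assertion of Theorem \ref{forward}, they are holomorphic on complex lines with respect to the BMO norm. Hence they are holomorphic by Lemma \ref{holo}.

Reflection in $\R$ acts on these coordinates by $(\phi_1,\phi_2)\mapsto(\bar\phi_2,\bar\phi_1)$, and $\Lambda$ conjugates this involution to $\phi\mapsto\bar\phi$. The fixed set of the first involution is the copy of $T_X$ given by $\phi_1\mapsto(\phi_1,\bar\phi_1)$. That of the second is ${\rm Re}\,B_X$, which lies in $\Omega_X$ because $\gamma_\phi$ is strictly increasing for real $\phi$. Restricting $\Lambda$ and $\Lambda^{-1}$ to these sets, we see that $h\mapsto\log h'$ is a real-analytic diffeomorphism.
\end{proof}

\section{Extensions conformal outside a small set}\label{s7}

It remains to treat condition (d). The idea is to exchange a small dilatation on a disk for a bounded dilatation on a thin annulus. We use S{\l}odkowski's theorem \cite{Sl}: a holomorphic motion of a subset of $\C$ over $\{|t|<\rho\}$ extends to a holomorphic motion of $\C$ over the same disk. The extended map at time $t$ is quasiconformal, with complex dilatation bounded by $|t|/\rho$.

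\begin{lemma}\label{thin}
Let $G$ be quasiconformal near a closed disk $B$, with complex dilatation $|\nu|\le\varepsilon$ on $B$, where $0<\varepsilon<1/12$. Then $G$ can be changed in the interior of $B$ to a quasiconformal map whose complex dilatation is bounded by $1/2$ on $B$ and vanishes on the concentric disk $(1-6\varepsilon)B$.
\end{lemma}

\begin{proof}
We may assume that $B$ is the closed unit disk. For $|t|<1$, let $g_t$ be the principal solution for $t\nu1_B/\varepsilon$. It is univalent on $|z|>1$ with $g_t(z)=z+O(1/z)$, so $|g_t|\le2$ on $|z|=1$. By the maximum principle in $z$ and the Schwarz lemma in $t$,
$$
|g_t(z)-z|\le3|t|\qquad(|z|\ge1).
$$
Hence $g_t$ on $|z|\ge1$ and the identity on $|z|\le1-6\varepsilon$ together form a holomorphic motion over $|t|<2\varepsilon$. We extend it to $\C$, and let $\tilde g$ be the map at $t=\varepsilon$. Its complex dilatation is at most $1/2$. It agrees with $g_\varepsilon$ on $|z|\ge1$ and with the identity on $|z|\le1-6\varepsilon$. Since $G\circ g_\varepsilon^{-1}$ is conformal in the interior of $g_\varepsilon(B)=\tilde g(B)$, the map $G\circ g_\varepsilon^{-1}\circ\tilde g$ has the required properties.
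\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thmB}]
Condition (d) implies (a) because $|\mu|\le1_\Sigma$. Suppose that (c) holds, and let $G$ be an extension of $h$ with complex dilatation $\nu$ and $\nu^\sharp\in X$. For each $I$ with $0<\nu^\sharp(I)<1/12$, choose disjoint closed disks in the interior of $W_I\cap\HH^+$ that cover it up to a null set. We apply Lemma \ref{thin} with $\varepsilon=\nu^\sharp(I)$ to all these disks, one after another. After finitely many steps, we have a quasiconformal extension of $h$ whose complex dilatation is bounded by $\max\{1/2,\Vert\nu\Vert_\infty\}$. These complex dilatations converge almost everywhere. Hence the maps converge to a quasiconformal extension of $h$ with the limit dilatation.

This extension is conformal in the interiors of the smaller concentric disks and of the boxes with $\nu^\sharp(I)=0$. Let $\Sigma$ be the complement of this open set in $\HH^+$. Each annulus occupies at most the fraction $12\varepsilon$ of its disk. Therefore $\langle1_\Sigma\rangle\le12\nu^\sharp$, and this holds trivially on the boxes with $\nu^\sharp(I)\ge1/12$. Thus $\langle1_\Sigma\rangle\in X$.
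\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
The hyperbolic area of $\Sigma$ is comparable to $\sum_I\langle1_\Sigma\rangle(I)$, so the first statement is Theorem \ref{thmB} for $X=\ell^1$. A Beltrami coefficient supported on a set of finite hyperbolic area satisfies \eqref{literal} for every $p>0$. Conversely, for $p\le1$, condition \eqref{literal} implies the same condition with exponent $1$ because $|\mu|\le|\mu|^p$.
\end{proof}

\begin{remark}
The spaces $\widehat B_p(\R)$ increase strictly with $p$, and hence so do the spaces $T_p$ by Theorem \ref{thmA}. In view of Corollary \ref{corC}, Theorem \ref{thmA} would be false for every $p<1$ if $T_p$ were defined by \eqref{literal}.
\end{remark}

\begin{thebibliography}{WM3}

\bibitem[AB]{AB} V. Alberge and M. Brakalova, On smoothness of the elements of some integrable Teichm\"uller spaces, arXiv:2003.11878.

\bibitem[AIM]{AIM} K. Astala, T. Iwaniec and G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

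\bibitem[BA]{BA} A. Beurling and L. Ahlfors, The boundary correspondence under quasiconformal mappings, Acta Math. 96 (1956), 125--142.

\bibitem[Cu]{Cu} G. Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 267--279.

\bibitem[DL]{DL} R. A. DeVore and G. G. Lorentz, {\it Constructive Approximation}, Springer, 1993.

\bibitem[Dy1]{Dy1} E. Dyn'kin, The pseudoanalytic extension, J. Anal. Math. 60 (1993), 45--70.

\bibitem[Dy2]{Dy2} E. Dyn'kin, Estimates for asymptotically conformal mappings, Ann. Acad. Sci. Fenn. Math. 22 (1997), 275--304.

\bibitem[KKSS]{KKSS} H. Koch, P. Koskela, E. Saksman and T. Soto, Bounded compositions on scaling invariant Besov spaces, arXiv:1209.6477.

\bibitem[Lu]{Lu} D. H. Luecking, Trace ideal criteria for Toeplitz operators, J. Funct. Anal. 73 (1987), 345--368.

\bibitem[MY]{MY} G. Martin and C. Yao, Integrable distortion I: Weil--Petersson circle homeomorphisms and the Schoen conjecture, arXiv:2610.25580.

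\bibitem[M1]{M1} K. Matsuzaki, Integrable Teichm\"uller spaces for analysis on Weil--Petersson curves, arXiv:2508.20341.

\bibitem[M2]{M2} K. Matsuzaki, The real analytic structure of the Teichm\"uller space of circle diffeomorphisms with Zygmund continuous derivatives, arXiv:2512.09749.

\bibitem[MW]{MW} K. Matsuzaki and H. Wei, Analytic Besov functions, pre-Schwarzian derivatives, and integrable Teichm\"uller spaces, arXiv:2406.13917.

\bibitem[Se]{Se} S. Semmes, Quasiconformal mappings and chord-arc curves, Trans. Amer. Math. Soc. 306 (1988), 233--263.

\bibitem[Sh]{Sh} Y. Shen, Weil--Petersson Teichm\"uller space, Amer. J. Math. 140 (2018), 1041--1074.

\bibitem[Sl]{Sl} Z. S{\l}odkowski, Holomorphic motions and polynomial hulls, Proc. Amer. Math. Soc. 111 (1991), 347--355.

\bibitem[TT]{TT} L. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no. 861.

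\bibitem[TS]{TS} S. Tang and Y. Shen, Integrable Teichm\"uller space, J. Math. Anal. Appl. 465 (2018), 658--672.

\bibitem[Tr]{Tr} H. Triebel, {\it Theory of Function Spaces II}, Birkh\"auser, 1992.

\bibitem[U]{U} A. Uchiyama, On the compactness of operators of Hankel type, T\^ohoku Math. J. 30 (1978), 163--171.

\bibitem[WM1]{WM1} H. Wei and K. Matsuzaki, The $p$-Weil--Petersson Teichm\"uller space and the quasiconformal extension of curves, arXiv:2111.13896.

\bibitem[WM2]{WM2} H. Wei and K. Matsuzaki, The $p$-integrable Teichm\"uller space for $p\ge1$, arXiv:2210.04720.

\bibitem[WM3]{WM3} H. Wei and K. Matsuzaki, Parametrization of the $p$-Weil--Petersson curves: holomorphic dependence, J. Geom. Anal. 33 (2023).

\end{thebibliography}

\end{document}
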